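# The steady state of the open harmonic process from one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carinci, Franceschini, Frassek, Giardinà and Redig proved that the stationary law of the boundary-driven harmonic process is a Dirichlet mixture of products of negative binomial laws. We give a short proof directly from the jump rates, valid for every real spin $s>0$. The generating function of the stationarity equations is a sum of one term per site, and each term is the integral of an odd function over a symmetric interval. The same proof gives the steady state of the multispecies harmonic process.

## 1. The theorem

Fix $N\ge1$, a real number $a=2s>0$, and reservoir parameters $\rho_l,\rho_r\ge0$. For integers $k\ge1$, $n\ge0$ and real $\theta\ge0$, put

$$
\varphi(k,n)=\frac1k\,\frac{n!}{(n-k)!}\,\frac{\Gamma(a+n-k)}{\Gamma(a+n)}\quad(k\le n),\qquad \varphi(k,n)=0\quad(k>n),
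$$

$$
r_k(\theta)=\frac1k\Big(\frac{\theta}{1+\theta}\Big)^k,
\qquad
\nu_\theta(n)=\frac{\Gamma(a+n)}{\Gamma(a)\,n!}\,\frac{\theta^n}{(1+\theta)^{a+n}}.
$$

Thus $\nu_\theta$ is the negative binomial law with shape $a$ and mean $a\theta$. We use the convention $0^0=1$.

The *open harmonic process* [5, 6] is a continuous-time Markov chain on $\Omega=\mathbb N_0^N$. A site holding $n$ particles sends $k$ of them to each of its two neighbours at rate $\varphi(k,n)$. The positions $0$ and $N+1$ are reservoirs. They absorb the particles sent to them, and they inject $k$ particles into the adjacent site at rates $r_k(\rho_l)$ and $r_k(\rho_r)$ respectively.

To write the generator, let $e_1,\dots,e_N$ be the unit vectors and set $e_0=e_{N+1}=0$. Then

$$
Lf(\eta)=\sum_{i\sim j}\sum_{k\ge1}c_i(k,\eta)\,\big[f(\eta-ke_i+ke_j)-f(\eta)\big].
\tag{1}
$$

Here $i\sim j$ runs over the *ordered* pairs of neighbours in $\{0,\dots,N+1\}$, and

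$$
c_0(k,\eta)=r_k(\rho_l),\qquad c_i(k,\eta)=\varphi(k,\eta_i)\quad(1\le i\le N),\qquad c_{N+1}(k,\eta)=r_k(\rho_r).
$$

Set $U_0=0$ and $U_{N+1}=1$. Let $(U_1,\dots,U_N)$ have the ordered Dirichlet density

$$
\frac{\Gamma(a(N+1))}{\Gamma(a)^{N+1}}\prod_{i=1}^{N+1}(u_i-u_{i-1})^{a-1},
\qquad 0=u_0<u_1<\dots<u_N<u_{N+1}=1,
\tag{2}
$$

and put $\Theta_i=\rho_l+(\rho_r-\rho_l)U_i$.

**Theorem 1** ([1, Theorem 3.1 and the remark following it]). *For all $a>0$, $N\ge1$ and $\rho_l,\rho_r\ge0$, the open harmonic process has exactly one stationary distribution, namely*

$$
\mu(\eta)=\mathbb E\Big[\prod_{i=1}^N\nu_{\Theta_i}(\eta_i)\Big].
$$

When $a$ is an integer, (2) is the joint density of the order statistics of ranks $a,2a,\dots,Na$ among $a(N+1)-1$ independent uniform variables. This is the form in which [1] first states the result.

Theorem 1 is the main structural result of [1]. The pressure formula, the density large deviations and the additivity principle are derived there from it, with no further use of the dynamics. We do not repeat those derivations.

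## 2. Earlier proofs and what is new

The following approaches are known.

* **The original proof [1]** starts from the formula of Frassek and Giardinà [5] for all factorial moments of the steady state. That formula rests on duality and the quantum inverse scattering method. The moments are resummed into an $N$-fold series, which is then converted into an $N$-fold integral.

* **Carinci, Franceschini, Gabrielli, Giardinà and Tsagkarogiannis [2]** verify stationarity directly with generating functions, for $s=1/2$ only. Their last step uses the fact that the one-site generating function, as a function of $\theta$, has an antiderivative proportional to its own logarithm. This fails for $s\ne1/2$.

* **Giardinà, Redig and van Tol [7]** treat general $s$. They use duality to intertwine the particle system with a second Markov process, which acts on the parameters $\theta_i$. They find the stationary law of that process for one site, and extend it to the chain by a spatial Markov property.

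* **Frassek [4]** verifies a matrix product algebra for $2s\in\mathbb N$, using a similarity transformation, a ${}_4F_3$ summation and digamma identities.

* **Van Tol [9]** shows, without duality and for a large class of models, that the generator splits into one-site generators after averaging against a product measure. This gives a criterion for extending stationary mixtures from one site to the chain. The one-site stationary laws are an input to the criterion.

For general $s$, the simplest route I know in the literature is that of [7], with the reduction in [9].

The proof below uses the generating-function strategy of [2], where identity (7) appears for $a=1$. The shift identity (3) and the grouping of terms by site also underlie [9].

**The new ingredient is Step 2.** For every $a>0$, the Dirichlet weight times the one-site generating function is invariant under an inversion $x\mapsto AB/x$. The remaining factor is $\log(x^2/AB)$, which changes sign.

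This observation replaces the moment formula in [1], the hypergeometric identities in [4], and the auxiliary process and separate one-site stationarity problem in the route of [7, 9]. No integral is evaluated. Apart from textbook facts about countable Markov chains, the only inputs are the power series of $(1-y)^{-a}$ and $\log(1-y)$.

The argument also proves Theorem 2 in Section 4, on the multispecies process, which to my knowledge is new.

## 3. Proof of Theorem 1

Cancelling Gamma factors gives

$$
\nu_\theta(n+k)\,\varphi(k,n+k)=r_k(\theta)\,\nu_\theta(n).
\tag{3}
$$

For $0\le z\le1$, the binomial and logarithmic series give

$$
\sum_{n\ge0}\nu_\theta(n)z^n=\big(1+(1-z)\theta\big)^{-a},
\qquad
\sum_{k\ge1}r_k(\theta)z^k=\log\frac{1+\theta}{1+(1-z)\theta}.
\tag{4}
$$

Fix $z_1,\dots,z_N\in[0,1]$, set $z_0=z_{N+1}=1$, and define

$$
f(\eta)=\prod_{i=1}^Nz_i^{\eta_i},\qquad x_i(\theta)=1+(1-z_i)\theta .
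$$

Steps 1 and 2 show that $\mu(Lf)=0$. Step 3 is the routine passage from this identity to the theorem.

### Step 1. Average against a product measure

Let $\theta_0=\rho_l$ and $\theta_{N+1}=\rho_r$, and let $\theta_1,\dots,\theta_N$ lie on the segment joining them. Write $\nu=\nu_{\theta_1}\otimes\dots\otimes\nu_{\theta_N}$.

A move of $k$ particles from $i$ to $j$ takes a configuration of the form $\xi+ke_i$, with $\xi\in\Omega$, to $\xi+ke_j$. Its weight is

$$
\nu(\xi+ke_i)\,c_i(k,\xi+ke_i)=r_k(\theta_i)\,\nu(\xi).
\tag{5}
$$

For $1\le i\le N$ this is (3), and for a reservoir it is the definition of $c_i$.

Let $q(\eta)$ be the total jump rate out of $\eta$. Summing (5) over all moves gives

$$
\nu(q)=\sum_{i\sim j}\log(1+\theta_i)\le C,\qquad\text{and hence}\qquad \mu(q)\le C,
\tag{6}
$$

where $C$ depends only on $N,\rho_l,\rho_r$. Since $0\le f\le1$, this bound justifies the rearrangements of sums below.

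Now use (5), then $f(\xi+ke_j)=f(\xi)z_j^k$, and then (4):

$$
\nu(Lf)=\nu(f)\sum_{i\sim j}\sum_{k\ge1}r_k(\theta_i)\,(z_j^k-z_i^k)
=\nu(f)\sum_{i\sim j}\big[\log x_i(\theta_i)-\log x_j(\theta_i)\big].
$$

Collect the terms containing the same function $x_i$. Since $x_0\equiv x_{N+1}\equiv1$, we obtain

$$
\nu(Lf)=\sum_{i=1}^N\ \Big(\prod_{j=1}^Nx_j(\theta_j)^{-a}\Big)\,
\log\frac{x_i(\theta_i)^2}{x_i(\theta_{i-1})\,x_i(\theta_{i+1})}.
\tag{7}
$$

### Step 2. Each term integrates to zero

To obtain $\mu(Lf)$, put $\theta_j=\rho_l+(\rho_r-\rho_l)u_j$ in (7) and integrate against the density (2). Each of the $N$ terms is bounded, so Fubini's theorem applies.

In the $i$-th term, integrate first over $u_i\in(u_{i-1},u_{i+1})$ with the other variables fixed. Write

$$
A=x_i(\theta_{i-1}),\qquad x=x_i(\theta_i),\qquad B=x_i(\theta_{i+1}).
$$

The numbers $A,B\ge1$ do not depend on $u_i$, and $x$ is an affine function of $u_i$ running from $A$ to $B$. The factors that depend on $u_i$ are

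$$
\big[(u_i-u_{i-1})(u_{i+1}-u_i)\big]^{a-1}\;x^{-a}\,\log\frac{x^2}{AB}.
$$

If $A=B$, the logarithm vanishes identically. Otherwise the product in square brackets is a positive constant times $(x-A)(B-x)$. The integral over $u_i$ is then a constant multiple of

$$
\int_A^B\Big(\frac{(x-A)(B-x)}{x}\Big)^{a-1}\log\frac{x^2}{AB}\;\frac{dx}{x},
$$

which converges absolutely because $a>0$.

We have $(x-A)(B-x)/x=A+B-x-AB/x$. Substitute $x=\sqrt{AB}\,e^t$ and put $T=\frac12\log(B/A)$. The integral becomes

$$
\int_{-T}^{T}\big(A+B-2\sqrt{AB}\cosh t\big)^{a-1}\,2t\,dt=0,
$$

since the integrand is odd. Hence $\mu(Lf)=0$.

### Step 3. Stationarity and uniqueness

The chain does not explode. Indeed, injections occur at a constant finite total rate. Between injections the number of particles cannot increase, so the chain stays in a finite set.

Let $Q$ be the rate matrix and $P_t$ the transition matrix. By (6),

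$$
\sum_{\eta,\xi}\mu(\eta)\,|Q(\eta,\xi)|=2\mu(q)<\infty .
\tag{8}
$$

Therefore $\mu(Lf)=\sum_\xi(\mu Q)(\xi)\prod_iz_i^{\xi_i}$ is a power series with absolutely summable coefficients. By Step 2 it vanishes on $[0,1]^N$, so $\mu Q=0$.

Multiply Kolmogorov's backward equation $P_t=I+\int_0^tQP_\tau\,d\tau$ (see [8, §2.8]) on the left by $\mu$. By (8) we may exchange the sums and the integral, which gives

$$
\mu P_t=\mu+\int_0^t(\mu Q)P_\tau\,d\tau=\mu .
$$

Finally, the empty configuration can be reached from every state, by moving all particles into a reservoir. So there is only one closed communicating class, and hence at most one stationary distribution. $\qquad\blacksquare$

## 4. The multispecies process

Casini, Frassek and Giardinà [3] recently introduced a boundary-driven harmonic process with $M$ species. They note that their dualities suggest a mixture description of its steady state. The proof above gives this description explicitly.

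Each site now holds a vector $n\in\mathbb N_0^M$, and $\rho_l,\rho_r\in[0,\infty)^M$. We use the multi-index notation $|n|=\sum_bn_b$, $n!=\prod_bn_b!$ and $\theta^n=\prod_b\theta_b^{n_b}$.

The generator is (1), where $k$ now runs over $\mathbb N_0^M\setminus\{0\}$ and $ke_i$ denotes the batch $k$ placed at $i$. The rates are

$$
\varphi(k,n)=\frac{(|k|-1)!}{k!}\,\frac{n!}{(n-k)!}\,\frac{\Gamma(a+|n|-|k|)}{\Gamma(a+|n|)},
\qquad
r_k(\theta)=\frac{(|k|-1)!}{k!}\,\frac{\theta^k}{(1+|\theta|)^{|k|}},
$$

with $\varphi(k,n)=0$ unless $k\le n$ componentwise. The reservoir parameters called $\beta$ in [3] are $\rho/(1+|\rho|)$. Let

$$
\nu_\theta(n)=\frac{\Gamma(a+|n|)}{\Gamma(a)\,n!}\,\frac{\theta^n}{(1+|\theta|)^{a+|n|}}
$$

be the negative multinomial law.

**Theorem 2.** *For all $a>0$, $M,N\ge1$ and $\rho_l,\rho_r\in[0,\infty)^M$, the unique stationary distribution of the multispecies harmonic process is*

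$$
\mu(\eta)=\mathbb E\Big[\prod_{i=1}^N\nu_{\rho_l+(\rho_r-\rho_l)U_i}(\eta_i)\Big],
$$

*where $(U_1,\dots,U_N)$ has density (2). In particular, all species share the same scalar hidden variables $U_i$.*

*Proof.* Identity (3) holds by the same cancellation. For $z\in[0,1]^M$, group terms by total degree and use the multinomial theorem, $\sum_{|k|=m}y^k/k!=(y_1+\dots+y_M)^m/m!$. This gives the analogue of (4):

$$
\sum_n\nu_\theta(n)z^n=\big(1+(\mathbf 1-z)\cdot\theta\big)^{-a},
\qquad
\sum_{k\ne0}r_k(\theta)z^k=\log\frac{1+|\theta|}{1+(\mathbf 1-z)\cdot\theta},
$$

where $\mathbf 1=(1,\dots,1)$.

Take $z_i\in[0,1]^M$ and $z_0=z_{N+1}=\mathbf 1$, and put $x_i(\theta)=1+(\mathbf 1-z_i)\cdot\theta$. Step 1 gives (6), with $|\theta_i|$ in place of $\theta_i$, and gives (7) unchanged.

Step 2 uses only that $u\mapsto x_i(\rho_l+(\rho_r-\rho_l)u)$ is a real affine function that is at least $1$ on $[0,1]$. This is still true, and no ordering of $A$ and $B$ was assumed. Step 3 applies with a power series in $MN$ variables. $\qquad\blacksquare$

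## 5. Two remarks

**The moment formula becomes a consequence.** Appendix A of [1] checks, by beta integrals, that the mixture $\mu$ has the factorial moments found in [5]. Combined with Section 3, that computation proves the moment formula without the quantum inverse scattering method.

**Asymmetric rates.** Multiply the rate of every move from $i$ to $j$ by $w_j$, where $w_0,\dots,w_{N+1}$ is a positive arithmetic progression. Since $w_{i-1}+w_{i+1}=2w_i$, this multiplies the $i$-th term of (7) by $w_i$. The terms vanish separately in Step 2, so $\mu$ remains the unique stationary distribution. Destination-weighted chains with this steady state were found by van Tol [9].
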